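# Finding Sign-Free Many-Body Ground States with a Neural Network in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural network may be able to represent a many-body ground state and still fail to find it. We give an unsupervised training algorithm for which the first property implies the second. It applies to any path of sparse, sign-free Hamiltonians that has an inverse-polynomial gap and starts from an easy ground state. Suppose that at each point of the path some choice of the output weights has a sufficiently small, inverse-polynomial energy error. Then gradient descent on a convex cost function, using only self-generated samples, finds the final ground state with high fidelity in polynomial time. The required error does not depend on the width of the network. We verify the hypotheses for ferromagnetic Ising and bipartite Heisenberg models on graphs of bounded degree, in any fixed nonzero ordering field.

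## I. Introduction

Neural networks have been used as variational wave functions since the work of Carleo and Troyer [1]. Wu and Zhang [2] proposed an unsupervised scheme in which a network outputs the whole state vector. They trained it with a cost function that vanishes on eigenvectors, or with a gain function that is largest on the ground state. The results agree with exact diagonalization on short Ising and Heisenberg chains. However, the layers have width $2^n$ for $n$ spins, the number of updates is not bounded, and some runs stop at an excited state.

Variational Monte Carlo avoids storing the state vector, but its convergence theory is incomplete. Analyses of the sampled algorithm establish convergence to stationary points [3,4]. Global results concern iterations in the full Hilbert space [5] or assume a nondegenerate network Jacobian [6]. For wide networks with frozen features, Lotrič, Parameswaran and Pandey [7] derived scaling laws for the training of particular models. The sampler can also miss important configurations, so that training appears to converge above the ground energy [8].

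Projector Monte Carlo has a related difficulty, even without a sign problem. Its general rigorous algorithms require frustration-freeness [9], a supplied guiding function [10], or the exact ground-state amplitude ratios [11]. Without guidance it can fail on gapped paths [12], and in the oracle model every classical algorithm can fail [13]. Pilati, Inack and Pieri [14] trained a guiding network on the walkers themselves, with good numerical results but no bound on the running time.

Here we prove that, along a gapped sign-free path, it is enough for a good wave function to *exist* in a family with fixed features and trainable output weights. To our knowledge, this is the first theorem that turns an expressivity assumption on the variational energy into polynomial-time training, with both optimization and sampling controlled. It also gives a class of sign-free adiabatic evolutions that can be simulated classically without frustration-freeness or a supplied guiding function.

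Section II describes the network, the algorithm and the main theorem. Section III applies it to Ising and Heisenberg models, and Section IV discusses its limits. The proofs are in the appendices.

## II. Neural Network Structure

### A. Traditional Variational Structure

The input is a spin configuration $x\in\{\pm1\}^n$. The hidden layers map it to a feature vector $\phi(x)\in\mathbb R^M$ with $\|\phi(x)\|\le L$. The output layer gives the log-amplitude:

$$
f_\theta(x)=\theta\cdot\phi(x),\qquad \psi_\theta(x)=e^{f_\theta(x)}. \tag{1}
$$

The hidden layers are arbitrary but fixed, and only $\theta$ is trained. This covers Jastrow functions, random-feature networks and the linearized deep networks of Ref. [7].

We call a real symmetric Hamiltonian *sign-free*, or stoquastic, if $H_{xy}\le0$ for $x\ne y$. We consider a path $H(s)$, $0\le s\le1$, with the following properties.

**(P)** Each $H(s)$ is sign-free and has at most $D\le2^n$ nonzero entries in each row, which can be listed on request. Moreover $\|H(s)\|\le\Lambda$ and $\|H(s)-H(s')\|\le\Lambda|s-s'|$. The ground state is unique, with gap at least $\Delta$. The ground-state distribution of $H(0)$ can be sampled.

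We write $E_0$ for the ground energy, $\Omega\ge0$ for the normalized ground state and $p=\Omega^2$ for its distribution. The total variation distance is denoted by $\mathrm{TV}$.

Traditional training minimizes

$$
E(\theta)=\frac{\langle\psi_\theta|H|\psi_\theta\rangle}{\langle\psi_\theta|\psi_\theta\rangle}.
$$

This function is not convex in general, even for Eq. (1). Estimating it also requires samples from $\psi_\theta^2$, which may be hard to obtain at intermediate values of $\theta$.

### B. Modified Cost Function to Find the Ground State

Fix one Hamiltonian on the path and set

$$
G=\frac{2\Lambda-H}{3\Lambda},\qquad \gamma=\frac{\Delta}{3\Lambda}\le\frac23 .
$$

The matrix $G$ has nonnegative entries and spectrum in $[1/3,1]$. Its largest eigenvalue $\lambda$ belongs to $\Omega$, and the others are at most $\lambda(1-\gamma)$. Define

$$
g_\theta(x)=\frac{(G\psi_\theta)(x)}{\psi_\theta(x)}=\sum_yG_{xy}\,e^{\theta\cdot[\phi(y)-\phi(x)]}.
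$$

For a trial level $\ell>0$ and a bound $B$ on the log-amplitude, our cost function is

$$
C_\theta(x)=\max\Big\{\ln\frac{g_\theta(x)}{\ell},\ |f_\theta(x)|-B-1\Big\}. \tag{2}
$$

The first entry is positive when the local energy $(H\psi_\theta)(x)/\psi_\theta(x)$ lies below $2\Lambda-3\Lambda\ell$. Training therefore raises the lowest local energies, following Barta's lower bound on the ground energy [15].

The function $C_\theta(x)$ is convex in $\theta$, since the logarithm of a sum of exponentials is convex. Its subgradients have norm at most $2L$, because $\nabla\ln g_\theta(x)$ is an average of the vectors $\phi(y)-\phi(x)$.

We call $S=\{x:C_\theta(x)\le0\}$ the *safe set*. Given a list $Y$ of unsafe configurations, an *update* is

$$
\theta:=\theta-\frac{\eta}{8L^2}\,\frac1{|Y|}\sum_{y\in Y}\nabla C_\theta(y), \tag{3}
$$

where $\nabla$ denotes a subgradient and $\eta$ is specified below. This is a perceptron-type rule [16] applied to sampled constraints, as in approximate dynamic programming [17].

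The network generates its own data through a random walk. From a safe configuration $x$, the walker moves to $y$ with probability

$$
\frac{G_{xy}\,\psi_\theta(y)}{\ell\,\psi_\theta(x)}. \tag{4}
$$

These probabilities sum to $g_\theta(x)/\ell\le1$, and with the remaining probability the walker dies. It also dies if it starts at or enters an unsafe configuration. Each walk has $2\tau$ steps. If it survives, we record its *midpoint*, the position after $\tau$ steps, as in reptation Monte Carlo [18]. No weights or branching are needed.

Let $\mu$ be a distribution that we can already sample. A *probe* runs one walk from a sample of $\mu$. If the walk survives with midpoint $y$, the probe returns $z$ with probability $G_{yz}^2$. In all other cases it returns nothing. This is well defined because $\sum_zG_{yz}^2\le\|G\|^2\le1$. The last move does not depend on $\theta$, so it can reveal configurations that the network wrongly avoids.

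### C. Convergence to Ground States

For a target error $0<\epsilon<1$, set

$$
\tau=\Big\lceil\frac{C_0}{\gamma}\Big(n+B+\ln\frac1{\gamma\epsilon}\Big)\Big\rceil,\qquad
\delta=\frac{\epsilon}{1000},\qquad \eta=\frac\delta\tau, \tag{5}
$$

where $C_0$ is an absolute constant fixed in Appendix A. Also set

$$
\rho=\frac{\eta^8}{D},\qquad \zeta=\frac{\eta^{10}}{D},\qquad K=\Big\lceil\frac{16R^2L^2}{\eta^2}\Big\rceil,\qquad N_s=\lceil\eta^{-7}\rceil ,
$$

where $R$ is a bound on the norm of the weights. The batch size $N$ is given in Appendix B.

The algorithm has $N_s$ stages. Stage $j$ uses $H(j/N_s)$ and the sampler $\mu$ from the previous stage. The first stage uses the sampler for $H(0)$.

**Training.** Try the levels $\ell=e^{k\eta}/3$ in the order $k=0,1,\dots,\lceil2/\eta\rceil$. At each level, start from $\theta=0$ and perform at most $K+1$ rounds of the following steps.

1. Draw $N$ samples from $\mu$. If more than $\eta N$ are unsafe, update on those and begin the next round.
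2. Run $N$ probes. If more than $\rho N$ return unsafe configurations, update on those and begin the next round.
3. Otherwise accept $(\theta,\ell)$ and end the training of this stage.

**Mask.** Draw and store the random numbers for $8\tau$ walks. Set $\sigma(x)=1$ if at least half of these walks survive when started at $x$, and $\sigma(x)=0$ otherwise. Then $\sigma$ is a deterministic function that can be evaluated in polynomial time.

**New sampler.** Draw from $\mu$, at most $2\tau$ times, until a configuration $x_0$ with $\sigma(x_0)=1$ appears. The new sampler runs at most $2\tau$ fresh walks from $x_0$ and returns the midpoint of the first survivor, or $x_0$ if none survives. It never calls an earlier sampler.

The algorithm aborts if no pair is accepted or no $x_0$ is found.

**Theorem 1.** *Assume* (P). *Suppose that for every $s$ there is a vector $\theta_s$ with*

$$
\|\theta_s\|\le R,\qquad \max_x|f_{\theta_s}(x)|\le B,\qquad E(\theta_s)\le E_0(s)+\frac{\Lambda\eta^{12}}{10D}. \tag{6}
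$$

*Then, with probability at least $0.99$, the output of the last stage has the following properties for $H(1)$.*

1. *The number $2\Lambda-3\Lambda\ell$ is within $\epsilon\Delta$ of $E_0$.*
2. *The sampler is within total variation distance $\epsilon$ of $p$.*
3. *The wave function $\Psi=\sigma\psi_\theta$ satisfies $\|\Psi/b-\Omega\|^2\le\epsilon$ for some $b>0$. In particular, its fidelity with the ground state is at least $1-\epsilon$.*

*The running time is polynomial in $n,D,M,B,R,L,\Lambda/\Delta$ and $1/\epsilon$.*

Here time counts elementary real operations, random numbers, evaluations of $\phi$, requests for rows of $H(s)$ and initial samples. The algorithm is not given the vectors $\theta_s$, and they need not vary continuously with $s$.

The energy tolerance in Eq. (6) contains none of $M$, $R$ and $L$. One can therefore widen the network until it is met, without tightening it in the process. No pointwise approximation of the ground state is assumed.

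The mask removes configurations that were never visited and on which the network may be far too large. It rarely acts on ground-state samples. By statement 3 and Markov's inequality, for $0<t<1$ the unmasked amplitude $\psi_\theta(x)/b$ has relative error at most $t$, except with $p$-probability $\epsilon/t^2$.

The main difficulty in the proof is that a network trained on imperfect samples could pass larger errors to the next stage. Two facts prevent this. First, the probes sample a distribution bounded by a constant times $p$, up to a negligible error. They seldom land where $\theta_s$ is inaccurate, so each update moves $\theta$ toward $\theta_s$. Second, when the probes find few unsafe configurations, the gap forces the midpoint distribution to be close to $p$. The sampling error is thus reset at every stage.

As an example, take $\phi$ to consist of all products of at most $k$ spins, with $k$ fixed. Then $L=\sqrt M$, and Parseval's identity allows $R=B$. A polynomially bounded path satisfying (P) is therefore classically simulable whenever $k$-body Jastrow functions meet Eq. (6), even if their couplings are unknown.

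Neither the path nor Eq. (6) can simply be dropped. Without Eq. (6), the query lower bound of Ref. [13] applies. Without the path, let $H$ count the violated clauses of a formula with a unique solution $x^*$. It has gap at least one, and $f(x)=n\,x^*\cdot x$ has exponentially small energy error. Finding such ground states in polynomial time would give NP = RP [19].

## III. Results for Ising and Heisenberg Models

On a graph with $n$ vertices and maximum degree $d$, consider $H=-h\sum_iX_i+V$ with $h>0$ and

$$
V=-\sum_{\langle ij\rangle}\big(J^x_{ij}X_iX_j+J^y_{ij}Y_iY_j+J^z_{ij}Z_iZ_j\big)-\sum_i\Gamma_iZ_i,
\qquad J^x_{ij}\ge|J^y_{ij}|,\,|J^z_{ij}|. \tag{7}
$$

Let $\mathcal J>0$ bound the sum of the absolute values of the coefficients in $V$ that involve any one site. The off-diagonal entries in the $Z$ basis are $-h$ and $-(J^x_{ij}\pm J^y_{ij})$, so $H$ is sign-free.

The case $J^y=J^z=0$ is the Ising ferromagnet with arbitrary transverse fields. After relabeling axes and rotating one sublattice, it includes the staggered-field Ising ring of Ref. [2] at even length. On a bipartite graph, $J^x=J^z=-J^y$ gives the Heisenberg antiferromagnet in a staggered field, after conjugating one sublattice by $Y$.

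We use one hidden layer with neurons

$$
\chi_U(x)=\prod_{i\in U}x_i=\cos\Big[\frac\pi2\sum_{i\in U}(1-x_i)\Big], \tag{8}
$$

where $U$ ranges over the subsets of connected sets of at most $k+1$ vertices.

**Theorem 2.** *Fix $d$, $\mathcal J$ and any $h>0$. For a suitable $k=O(\log(2n/\epsilon))$, the network* (8) *has width polynomial in $n/\epsilon$. Trained along $H(s)=-h\sum_iX_i+sV$, it attains all three conclusions of Theorem 1 in time polynomial in $n/\epsilon$, with probability at least $0.99$.*

The field may be arbitrarily weak compared with the couplings, although the degree of the polynomial grows with $\mathcal J/h$. At zero field, which includes the Heisenberg ring of Ref. [2], we obtain only an energy guarantee. The ground state in an auxiliary field $h$ has zero-field energy within $2h$ per site of the minimum, so any fixed accuracy per site is reached in polynomial time.

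These models belong to the Suzuki–Fisher class [20]. Their gap was bounded below by $h/4$ by Rayudu and Takahashi [21], and by $2h$ by Bravyi, Gosset, Liu and Wong [22]. Wei [23] gave a deterministic classical algorithm for their ground energies at bounded degree and fixed field. Wong *et al.* [24] obtained quasipolynomial circuits for the amplitudes of states with Lee–Yang radius greater than one. Theorem 2 adds that a general-purpose training rule learns the wave function in polynomial time. The Lee–Yang property enters only the analysis.

## IV. Conclusion

For gapped sign-free paths, the existence of accurate output weights implies that the ground state can be learned in polynomial time. Compared with Ref. [2], the state vector is never stored, the number of updates is bounded, and the probability of missing the ground state is controlled.

The result has three limits. It does not cover Hamiltonians with a sign problem, which the exponential-size method of Ref. [2] accepts. It trains only the output layer. Finally, the exponents are large and have not been optimized, and we have not tested the algorithm numerically. It remains open whether a similar guarantee holds for complex wave functions or trainable hidden layers.

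## Appendix A: Random Walk on the Safe Set

Define $\kappa=2^ne^{2B+3}e^{-\gamma\tau/2}$. Since $D\le2^n$, a sufficiently large absolute constant $C_0$ in Eq. (5) ensures

$$
\tau\ge2B+n+3,\qquad \tau\ge1/\gamma,\qquad \kappa\le\zeta . \tag{A1}
$$

We will repeatedly use $\tau\eta=\delta\le10^{-3}$ and $\eta\le\delta\gamma$.

Fix $H$, $\theta$ and $\ell$, and write $\psi=\psi_\theta$. Let $1_A$ denote the projector onto a set $A$ of configurations, and let $G_S=1_SG1_S$. Let $\lambda_S$ be the largest eigenvalue of $G_S$, with nonnegative unit eigenvector $\Omega_S$. Set

$$
p_S=\Omega_S^2,\qquad \nu(z)=\sum_yp_S(y)G_{yz}^2 .
$$

Let $m_x(y)$ be the probability that a walk from $x$ survives with midpoint $y$, and let $a(x)=\sum_ym_x(y)$ be its survival probability. The ratios in Eq. (4) telescope, giving

$$
m_x(y)=\frac{\langle x|G_S^\tau|y\rangle\langle y|G_S^\tau|\psi\rangle}{\ell^{2\tau}\psi(x)}. \tag{A2}
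$$

**Lemma 1.** *Suppose $\ell\le\lambda e^{3\eta}$ and $p(S^c)\le3\eta$. Then:*

*(a) $\lambda(1-6\eta)\le\lambda_S\le\ell$ and $\mathbb E_p\,a\ge1-13\delta$.*

*(b) There is $b>0$ such that $\alpha(x)=b\,\Omega_S(x)/\psi(x)$ satisfies, for every $x$,*

$$
\sum_y|m_x(y)-\alpha(x)p_S(y)|\le\kappa .
$$

*In particular, $|a(x)-\alpha(x)|\le\kappa$.*

*(c) For every set $A$, $\nu(A)\le4[p(A)+\kappa]$.*

*(d) $\mathrm{TV}(p_S,p)\le\|\Omega_S-\Omega\|\le9\sqrt{D\,\nu(S^c)}/\gamma$.*

*Proof.* (a) Expand $\langle\Omega|G^t|\Omega\rangle=\lambda^t$ as a sum of nonnegative weights of paths with $t$ steps. The paths that lie outside $S$ at a given time have total weight $\lambda^tp(S^c)$. A union bound gives

$$
\langle\Omega|G_S^t|\Omega\rangle\ge\lambda^t[1-3(t+1)\eta]. \tag{A3}
$$

The case $t=1$ is the lower bound on $\lambda_S$. On $S$, the matrix $G_S/\ell$ is similar to the substochastic matrix (4), so $\lambda_S\le\ell$.

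Next, symmetrize in $x$ and $y$ and apply the arithmetic–geometric mean inequality:

$$
\mathbb E_p\,a=\ell^{-2\tau}\sum_{x,y}\langle x|G_S^{2\tau}|y\rangle\,\Omega(x)^2\frac{\psi(y)}{\psi(x)}
\ \ge\ \ell^{-2\tau}\langle\Omega|G_S^{2\tau}|\Omega\rangle .
$$

By Eq. (A3), this is at least $e^{-6\delta}(1-7\delta)\ge1-13\delta$.

(b) Part (a) gives $\lambda_S\ge\lambda(1-\gamma/2)$. By eigenvalue interlacing, all other eigenvalues of $G_S$ lie in $[0,\lambda(1-\gamma)]$. They are therefore at most $\lambda_S(1-\gamma/2)$.

The claim is trivial for $x\notin S$. For $x\in S$, put $\psi_S=1_S\psi$ and write

$$
u=(G_S/\lambda_S)^\tau|x\rangle=\Omega_S(x)\Omega_S+e_1,\qquad
v=(G_S/\lambda_S)^\tau\psi_S=\langle\Omega_S|\psi_S\rangle\Omega_S+e_2 .
$$

Here $\|e_1\|\le e^{-\gamma\tau/2}$, $\|e_2\|\le e^{-\gamma\tau/2}\|\psi_S\|$ and $\|v\|\le\|\psi_S\|$. Equation (A2) reads

$$
m_x(y)=(\lambda_S/\ell)^{2\tau}\,\frac{u(y)v(y)}{\psi(x)} .
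$$

Take $b=(\lambda_S/\ell)^{2\tau}\langle\Omega_S|\psi_S\rangle$. By Cauchy–Schwarz and $\lambda_S\le\ell$, the sum in (b) is at most $2e^{-\gamma\tau/2}\|\psi_S\|/\psi(x)$. Since $|f_\theta|\le B+1$ on $S$, we have $\|\psi_S\|/\psi(x)\le2^{n/2}e^{2B+2}$. This proves (b).

(c) Nonnegativity gives $\nu(z)\le[(G\Omega_S)(z)]^2$. It also gives the entrywise inequality

$$
G\Omega_S=G(G_S/\lambda_S)^\tau\Omega_S\le(\lambda/\lambda_S)^\tau\,(G/\lambda)^\tau G\Omega_S .
$$

The vector $(G/\lambda)^\tau G\Omega_S$ is within $e^{-\gamma\tau}$ in norm of $c\,\Omega$ for some $c\in[0,1]$. Also $(\lambda/\lambda_S)^{2\tau}\le(1-12\delta)^{-1}\le2$. Hence

$$
\nu(A)\le2\big(\sqrt{p(A)}+e^{-\gamma\tau}\big)^2\le4[p(A)+\kappa].
$$

(d) We have $(G-\lambda_S)\Omega_S=1_{S^c}G\Omega_S$. Each entry of this vector is a sum of at most $D$ terms, so Cauchy–Schwarz bounds its squared norm by $D\nu(S^c)$.

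On the orthogonal complement of $\Omega$, we have $\lambda_S-G\ge\lambda\gamma/2\ge\gamma/6$. The component of $\Omega_S$ in that complement therefore has norm at most $6\sqrt{D\nu(S^c)}/\gamma$. Since $\langle\Omega|\Omega_S\rangle\ge0$, the distance $\|\Omega_S-\Omega\|$ is at most $\sqrt2$ times this norm. Finally,

$$
\mathrm{TV}(p_S,p)\le\tfrac12\|\Omega_S-\Omega\|\,\|\Omega_S+\Omega\|\le\|\Omega_S-\Omega\|.\qquad\square
$$

## Appendix B: Gradient Descent of the Convex Cost Function

Fix $s$ and let $\theta_*=\theta_s$ satisfy Eq. (6). Define the exceptional set

$$
A_*=\{x:g_{\theta_*}(x)>\lambda e^\eta\}.
$$

**Lemma 2.** *We have $p(A_*)\le\zeta$. If $\ell\ge\lambda e^{2\eta}$, then $C_{\theta_*}\le-\eta$ outside $A_*$, and $C_{\theta_*}\le\tau-\eta$ everywhere.*

*Proof.* Let $\hat\psi=\psi_{\theta_*}/\|\psi_{\theta_*}\|$ and $q=\eta^{12}/(30D)$. Equation (6) says $\langle\hat\psi|\lambda-G|\hat\psi\rangle\le q$. Since $0\le\lambda-G\le1$, it follows that $\|(G-\lambda)\hat\psi\|^2\le q$.

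On $A_*$ we have $g_{\theta_*}-\lambda\ge\eta/3$, so $\|1_{A_*}\hat\psi\|^2\le9q/\eta^2$. The gap of $G$ is at least $\gamma$, which gives $\|\hat\psi-\Omega\|^2\le2q/\gamma$. Thus

$$
p(A_*)\le\frac{18q}{\eta^2}+\frac{4q}{\gamma}\le\frac{22q}{\eta^2}\le\zeta .
$$

Outside $A_*$, both entries in Eq. (2) are at most $-\eta$. For any $x$, the row sum of $G$ is at most $2^{n/2}$, so $g_{\theta_*}(x)\le2^{n/2}e^{2B}$. With $\ell\ge1/3$, this gives $C_{\theta_*}(x)\le2B+n+2\le\tau-\eta$. $\square$

*Proof of Theorem 1.* The algorithm uses at most

$$
N_b=2N_s(\lceil2/\eta\rceil+1)(K+1)
$$

batches. Take $N=\lceil\zeta^{-2}\ln(1000N_b)\rceil$. Every loop then has polynomial length. Samplers do not call one another, so the running time is as claimed.

Conditional on the past, each batch consists of independent trials, and the sets $S^c$ and $A_*$ are fixed. By Hoeffding's inequality and a union bound, the following holds with probability at least $0.999$: in every batch, the observed frequencies of these two sets are within $\zeta$ of their probabilities. We work on this event.

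We show by induction that each stage receives a sampler with

$$
\mathrm{TV}(\mu,p)\le\eta^3 . \tag{B1}
$$

Consecutive Hamiltonians differ in norm by at most $\Lambda\eta^7$. The previous ground state therefore has excess energy at most $2\Lambda\eta^7$ for the new Hamiltonian. Its infidelity with the new ground state is at most $2\Lambda\eta^7/\Delta\le\eta^6/4$, so their distributions are within $\eta^3/2$. Thus Eq. (B1) holds at the first stage. It remains to show that a stage satisfying Eq. (B1) returns a sampler with error at most $\eta^3/2$.

*Passing the first test.* Consider a level $\ell\le\lambda e^{3\eta}$. If step 1 makes no update, then

$$
p(S^c)\le\eta+\zeta+\eta^3\le3\eta,
$$

and Lemma 1 applies. Let $\tilde\nu(A)$ be the probability that a probe returns a point of $A$, and let $\bar\alpha=\mathbb E_\mu\alpha$. Parts (a) and (b) give, for every $A$,

$$
\mathbb E_\mu a\ge1-14\delta,\qquad \tfrac12\le\bar\alpha\le1+\kappa,\qquad |\tilde\nu(A)-\bar\alpha\,\nu(A)|\le\kappa . \tag{B2}
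$$

*Termination.* Let $\ell_*$ be the first level that is at least $\lambda e^{2\eta}$. It belongs to the list of levels, and $\ell_*\le\lambda e^{3\eta}$. Suppose the algorithm reaches it, and consider an update with list $Y$.

In step 1, the observed frequency of $A_*$ is at most $2\zeta+\eta^3\le3\eta^3$, whereas $|Y|>\eta N$. In step 2, Lemma 1(c), Lemma 2 and Eq. (B2) give $\tilde\nu(A_*)\le10\zeta$. The observed frequency of $A_*$ is then at most $11\zeta$, whereas $|Y|>\rho N$. In either case, at most a fraction $11\eta^2$ of $Y$ lies in $A_*$.

Let $\bar v$ be the average subgradient in Eq. (3). Convexity, the inequality $C_\theta>0$ on $Y$, and Lemma 2 give

$$
\bar v\cdot(\theta-\theta_*)\ge\frac1{|Y|}\sum_{y\in Y}\big[C_\theta(y)-C_{\theta_*}(y)\big]\ge\eta-11\tau\eta^2\ge\frac\eta2 .
$$

Since $\|\bar v\|\le2L$, the update decreases $\|\theta-\theta_*\|^2$ by at least

$$
\frac{\eta^2}{8L^2}-\frac{\eta^2}{16L^2}=\frac{\eta^2}{16L^2}.
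$$

This squared distance starts at no more than $R^2$, so at most $K$ updates can occur. The algorithm therefore accepts a pair at some level $\ell\le\ell_*$.

*Accuracy at acceptance.* The accepted pair passes both tests. By Eq. (B2), $\nu(S^c)\le2(\rho+\zeta+\kappa)\le4\rho$. Lemma 1(d) gives

$$
\mathrm{TV}(p_S,p)\le\|\Omega_S-\Omega\|\le\frac{18\eta^4}{\gamma}\le\frac{\eta^3}4 . \tag{B3}
$$

Lemma 1(a) gives $|\ell-\lambda|\le6\eta$. The energy error is therefore at most $18\Lambda\eta\le6\delta\Delta$, which proves statement 1.

*The new sampler.* By Hoeffding's inequality and a union bound over $x$, except with probability $2^ne^{-\tau}\le\kappa$, the mask satisfies

$$
\sigma(x)=1\ \Rightarrow\ a(x)>\tfrac14,\qquad \sigma(x)=0\ \Rightarrow\ a(x)<\tfrac34 \tag{B4}
$$

for all $x$. Equation (B2) then gives $\mu(\sigma=0)\le56\delta<1/2$. The search for $x_0$ fails with probability at most $4^{-\tau}\le\kappa$.

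By Lemma 1(b), the midpoint of a surviving walk from $x_0$ has a distribution within $\kappa/a(x_0)\le4\kappa$ of $p_S$. All $2\tau$ attempts die with probability at most $(3/4)^{2\tau}\le\kappa$. With Eq. (B3), the new sampler has error at most $\eta^3/4+5\kappa\le\eta^3/2$.

This closes the induction and proves statement 2. The total failure probability is at most $0.001+2N_s\kappa<0.01$.

*The wave function.* If $\sigma(x)=1$, then $1/5\le\alpha(x)\le1+\kappa$ and $\Psi(x)/b=\Omega_S(x)/\alpha(x)$. At such points,

$$
(1/\alpha-1)^2\le25|1-\alpha|\le25(1-a+\kappa).
$$

If $\sigma(x)=0$, then $\Psi(x)=0$ and $1\le4(1-a(x))$. Summing over $x$ and using Lemma 1(a) and Eq. (B3), we obtain

$$
\|\Psi/b-\Omega_S\|^2\le25\big(\mathbb E_{p_S}[1-a]+\kappa\big)\le25(13\delta+\eta^3+\kappa)\le350\delta .
$$

A second use of Eq. (B3) gives $\|\Psi/b-\Omega\|^2\le1000\delta=\epsilon$. The infidelity is the squared distance from $\Omega$ to the line spanned by $\Psi$, so it is also at most $\epsilon$. $\square$

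## Appendix C: Network Width for the Ising and Heisenberg Models

The path in Theorem 2 satisfies (P) with $\Lambda=n(h+\mathcal J)$ and $D\le1+n+dn$. Its initial distribution is uniform. We may take $\Delta=2h$, because every Hamiltonian of the form (7) has a unique ground state with gap at least $2h$ (Ref. [22], Theorem 1, with $X$ and $Z$ exchanged).

To verify Eq. (6), we combine the expansion of Kirkwood and Thomas [25] with the interpolation method of Barvinok and of Patel and Regts [26]. For $w\ge0$, let $F(x;w)$ be the logarithm of the positive ground state of $-\sum_iX_i+wV$, shifted to have zero average over $x$. We need to approximate it at $w=s/h$.

*Step 1: the right half-plane.* Call a vector $v$ *Lee–Yang* if the polynomial

$$
P_v(t)=\Big[\bigotimes_i\big(\langle+|+t_i\langle-|\big)\Big]v
$$

has no zeros when all $|t_i|<1$, where $|\pm\rangle$ are the eigenvectors of $X$. We use two known facts [20,24]. The operator $e^{-\beta V}$, for $\beta\ge0$, maps Lee–Yang vectors to Lee–Yang vectors. A nonzero limit of Lee–Yang vectors is Lee–Yang.

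For $\operatorname{Re}z>0$, the operator $e^{\beta z\sum_iX_i}$ also preserves this property. Up to a scalar, it replaces each $t_i$ by $e^{-2\beta z}t_i$. By the Trotter formula,

$$
v_{\beta,z}=e^{-\beta(V-z\sum_iX_i)}|+\rangle^{\otimes n}
$$

is Lee–Yang.

Its amplitude at $x$ is proportional to the boundary value of $P_v$ at $t=x$. As a function of $z$, this amplitude is a locally uniform limit of zero-free functions, and it is positive for real $z>0$. By Hurwitz's theorem, it has no zeros in $\operatorname{Re}z>0$.

As a function of a single variable $t_i$, we have $P_v=c_0+c_1t_i$ with $|c_1|\le|c_0|$. This inequality persists when the other variables approach $\pm1$. The ratio $(c_0+c_1)/(c_0-c_1)$ of two amplitudes that differ by one spin therefore has nonnegative real part.

Choose logarithms that are real for real $z$. Their imaginary parts change by at most $\pi/2$ under a spin flip. The centered log-amplitudes thus have imaginary part at most $\pi n/2$ in absolute value. For real $z>0$, they converge to $F(x;1/z)$ as $\beta\to\infty$. By Vitali's theorem, $F$ extends analytically to $\operatorname{Re}w>0$, with $|\operatorname{Im}F|\le\pi n/2$.

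*Step 2: a disk around the origin.* Let $w_0=1/(12\mathcal J)$. Write $V=\sum_Pv_PP$ as a sum of Pauli strings, and let $f=\sum_{U\ne\emptyset}\hat f_U\chi_U$. Let $\partial_if$ be the change of $f$ when spin $i$ is flipped, and let $\partial_Pf$ be its change under the flips made by $P$. The vector $e^f$ is an eigenvector of $-\sum_iX_i+wV$ exactly when

$$
2\sum_U|U|\hat f_U\chi_U=\sum_i\big(e^{\partial_if}-1-\partial_if\big)-w\sum_Pv_Ps_P\,e^{\partial_Pf}+\text{const}. \tag{C1}
$$

Here $s_P$ is, up to sign, a product of spins in the support of $P$.

Define

$$
\|f\|_*=\max_j\sum_{U\ni j}|U||\hat f_U|,\qquad \|g\|_1=\sum_U|\hat g_U|,\qquad |g|_j=\sum_{U\ni j}|\hat g_U| .
$$

The norm $\|\cdot\|_1$ is submultiplicative, and $|gg'|_j\le|g|_j\|g'\|_1+\|g\|_1|g'|_j$. If $\|f\|_*\le1/8$, then

$$
\|\partial_if\|_1\le\tfrac14,\qquad \|\partial_Pf\|_1\le\tfrac12,\qquad \sum_i|\partial_if|_j\le\tfrac14,\qquad \sum_P|v_P||\partial_Pf|_j\le\tfrac{\mathcal J}4 .
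$$

For $|w|<w_0$, the seminorm $|\cdot|_j$ of the right side of Eq. (C1) is therefore at most

$$
\tfrac14(e^{1/4}-1)+\tfrac54e^{1/2}|w|\mathcal J<\tfrac14 .
$$

Iterating Eq. (C1) from $f=0$ thus gives analytic functions of $w$ with $\|f\|_*\le1/8$.

The first sum on the right side is of second order in $f=O(w)$, and the second carries a factor $w$. Each iteration therefore fixes one more Taylor coefficient. By the Schwarz lemma, the iterates converge locally uniformly to a solution with $|f|\le n/8$. For $0<w<w_0$, the vector $e^f$ is a positive eigenvector and hence the ground state. It follows that $f$ continues $F$ to the disk $|w|<w_0$.

The coefficient of $w^m$ involves only sets $U$ contained in a connected set of at most $m+1$ vertices. This follows by induction from Eq. (C1). In the first sum, the sets in a product all contain $i$, and their orders add to $m$. In the second, they all meet the support of $P$, which is a vertex or an edge, and their orders add to $m-1$.

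*Step 3: truncation.* Put

$$
w_1=\max(1/h,w_0),\qquad w_2=w_1+\frac{w_0^2}{3w_1},\qquad r=\frac{w_1}{w_2}<1 .
$$

A point of the disk $|w-w_1|<w_2$ with $\operatorname{Re}w\le0$ satisfies $|w|^2<w_2^2-w_1^2<w_0^2$. By Steps 1 and 2, $F$ is analytic on this whole disk, with $|\operatorname{Im}F|\le\pi n/2$.

The map

$$
\omega(\xi)=w_1+w_2\,\frac{\xi-r}{1-r\xi}
$$

sends the unit disk onto this disk, $0$ to $0$, and $[0,r]$ onto $[0,w_1]$. Write $F(x;\omega(\xi))=\sum_{m\ge1}F_m(x)\xi^m$. The Fourier coefficients of the imaginary part on circles give $|F_m(x)|\le\pi n$. Each $F_m$ is a real linear combination of the Taylor coefficients in $w$ of order at most $m$.

For $\xi\in[0,r]$, the truncation at order $k$ is therefore a function $f_\theta$ built from the neurons (8). With $B=\pi n/(1-r)$, it satisfies

$$
\max_x|f_\theta|\le B,\qquad \max_x|f_\theta-F|\le Br^{k+1}.
$$

Parseval's identity gives $\|\theta\|\le B$, so we take $R=B$.

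The bound $B=O(n)$ does not depend on $k$. Equation (5) therefore fixes $\eta$ as an inverse polynomial in $n/\epsilon$ before $k$ is chosen. Now choose $k=O(\log(2n/\epsilon))$ so that

$$
u:=Br^{k+1}\le\frac{\eta^6}{10\sqrt D}.
$$

A multiple of $\psi_\theta$ is then within $e^u-1\le2u$ of $\Omega$ in norm. The infidelity is at most $4u^2$ and the energy error is at most $8\Lambda u^2$, which proves Eq. (6).

Finally, every connected set of at most $k+1$ vertices is covered by a walk of length at most $2k$ on the graph. Hence $M\le2n(2d)^{2k}$ for $d\ge1$, and $L=\sqrt M$. Both are polynomial in $n/\epsilon$, so Theorem 2 follows from Theorem 1. $\square$
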